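\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dl}{\mathrm{d}\ell}

\begin{document}

\title[Lengthening deformations via positive matrices]{Lengthening deformations of hyperbolic tori \\ via positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu\'eritaud proved that on a hyperbolic torus with one boundary component, cusp or cone point, the lengthening infinitesimal deformations form a cone over a convex polygon that has a side for every simple closed curve. We give a short proof. In suitable coordinates every simple closed curve is a product of nonnegative $2\times 2$ matrices, and the sides can be read off from the Leibniz rule.
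\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
{\footnotesize \noindent {\sc R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de Gu\'eritaud sur le c\^one des d\'eformations allongeantes d'un tore hyperbolique \`a un bord, une pointe ou un point conique. Elle repose sur la r\`egle de Leibniz, appliqu\'ee \`a des produits de matrices positives.\par}
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Context}
An infinitesimal deformation of a hyperbolic surface is \emph{lengthening} if the length of every nonzero measured lamination has positive derivative along it. Such deformations form a convex cone. For a convex cocompact surface, Goldman, Labourie and Margulis \cite{GLM} showed that this cone describes, up to sign, the proper affine actions on $\mathbb{R}^{2,1}$ whose linear part is the given holonomy.

For the one-holed torus the cone projectivizes to a planar convex region $\Pi$. Following \cite{Gu}, we call \emph{side} a maximal segment of $\partial\Pi$ that is not a point, and \emph{infinite polygon} a bounded convex region with infinitely many sides. Charette \cite{Ch} found that finitely many curves do not suffice to cut out $\Pi$. Charette, Drumm and Goldman \cite{CDG} showed that each simple closed curve contributes a side. This can also be deduced from the work of Danciger, Gu\'eritaud and Kassel \cite{DGK} on the arc complex.

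Gu\'eritaud \cite{Gu} extended the result to tori with a cone point, and his is the only proof we know in that generality. It encodes the metric as a Markoff map on the Farey tree and examines twelve points of the projective plane attached to four neighboring curves. An induction along the tree then shows that no new inequality cuts into a side found earlier.

\subsection{Main results}
The aims of this note are:
\begin{enumerate}[(A)]
\item to replace that argument with one inequality between matrices;
\item to give direct proofs of two background facts which \cite{Gu} quotes or assumes, so that the cone case is complete here.
\end{enumerate}
Let $S$ be a one-holed torus. Denote by $\mathcal{T}$ the set of hyperbolic metrics on $S$, up to isotopy, for which the hole is a geodesic boundary, a cusp, or a cone point of angle in $(0,2\pi)$. Simple closed curves are always essential and nonperipheral, and $\ell_\gamma$ is the geodesic length of $\gamma$.

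\begin{theorem}[{\cite[Theorem 1.1]{Gu}}] \label{thm:intro}
The set $\mathcal{T}$ is a smooth manifold of dimension $3$. At any $g\in\mathcal{T}$, the lengthening vectors of $T_g\mathcal{T}$ are the cone over an infinite polygon $\Pi$, and each simple closed curve $\gamma$ determines a nondegenerate side of $\Pi$ on which $\dl_\gamma=0$.
\end{theorem}

Section \ref{sec:holonomy} sets up coordinates and states the two background facts. The proof of the theorem, aim (A), is Section \ref{sec:derivatives}. Aim (B) occupies Section \ref{sec:background}, which a reader who accepts the starting point of \cite{Gu} can skip.

\subsection{Comments}

$\bullet$ The idea is to diagonalize the holonomy of one curve $\alpha$. A curve $\beta$ crossing $\alpha$ once then has a holonomy with positive entries, and no simple closed curve needs the letter $\beta^{-1}$. Increasing those entries therefore lengthens every curve except $\alpha$. The argument treats all curves at once and does not distinguish between the three types of hole.

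\smallskip \noindent $\bullet$
Several ingredients are borrowed. The candidate side, obtained by letting $n\to\pm\infty$ in \eqref{eq:twists}, is the one found in \cite[\S 3]{Gu}. Our contribution is the proof that no other curve cuts into it. Its vectors play the role of Thurston's strip deformations \cite{Th, PT, DGK} along the arc disjoint from $\alpha$, and adding two of them imitates the use of a filling system of arcs. Writing holonomies as products of positive matrices is an old device, see \cite{Co, FG}. Section \ref{sec:background} adapts arguments of McShane and Rivin \cite{MR} and of Kerckhoff \cite{Ke}.

\smallskip \noindent $\bullet$
We do not revisit the asymptotics and degenerations of $\Pi$ studied in \cite[\S\S 4--7]{Gu}. Nor do we discuss the supporting lines given by irrational laminations, about which Theorem \ref{thm:intro} makes no claim.

\section{Positive holonomies} \label{sec:holonomy}

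\subsection{Definitions}
A \emph{marking} identifies $S$ with $(\mathbb{R}^2\smallsetminus\mathbb{Z}^2)/\mathbb{Z}^2$. Let $\alpha,\beta\in\pi_1(S)$ be the horizontal and vertical loops based at $(\frac12,\frac12)$. Every simple closed curve $\gamma$ is isotopic to a straight one, directed by a primitive vector $(p,q)\in\mathbb{Z}^2$ with $q\geq 0$. Its intersection numbers are $i(\alpha,\gamma)=q$ and $i(\beta,\gamma)=|p|$. Any given curve becomes $\alpha$ for a suitable marking.

The straight curve crosses the horizontal side of the unit square always upwards, and the vertical side always in one direction. Hence, for some $\varepsilon=\pm1$,
\begin{equation} \label{eq:word}
\text{$\gamma$ is represented by a product of $q$ letters $\beta$ and $|p|$ letters $\alpha^{\varepsilon}$.}
\end{equation}

\subsection{Coordinates}
Let $U=\{(a,x,y)\in\mathbb{R}^3 \mid a>1,\ x>0,\ y>0,\ xy>1\}$. To a point of $U$ we attach two matrices of $\mathrm{SL}_2\mathbb{R}$:
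\begin{equation} \label{eq:matrices}
A=\begin{pmatrix} a&0\\0&a^{-1}\end{pmatrix},\qquad
B=\begin{pmatrix} x&s\\ s&y\end{pmatrix},\qquad \text{where } s=\sqrt{xy-1}.
\end{equation}
The following is a form of the Fenchel--Nielsen parametrization. In \cite{Gu} it is quoted from \cite[\S 3]{Go}, in terms of traces.

\begin{fact} \label{fact:coordinates}
Fix a marking. For $g\in\mathcal{T}$, each simple closed curve is isotopic in $S$ to a geodesic. Up to conjugation by an isometry of $\mathbb{H}^2$, the holonomy of $g$ is $\alpha\mapsto\pm A$, $\beta\mapsto\pm B$ for a unique $(a,x,y)\in U$. The resulting map $\mathcal{T}\to U$ is a bijection.
\end{fact}

Let $W_\gamma$ be the word \eqref{eq:word} evaluated at $A,B$. All its factors have nonnegative entries, so
\begin{equation} \label{eq:length}
2\cosh(\ell_\gamma/2)=\tr W_\gamma .
\end{equation}
In particular $\ell_\gamma$ is a smooth function on $U$. For the curves $\alpha$ and $\alpha^n\beta$, $n\in\mathbb{Z}$, we get
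\begin{equation} \label{eq:twists}
\tr A=a+a^{-1},\qquad \tr (A^nB)=a^nx+a^{-n}y .
\end{equation}
Since $a>1$, these equations can be solved smoothly for $a,x,y$ in terms of $\ell_\alpha,\ell_\beta,\ell_{\alpha\beta}$. These three lengths are therefore also coordinates on $U$, and the charts given by different markings are smoothly compatible. Thus $\mathcal{T}$ \emph{is a smooth $3$-manifold}, with the same smooth structure as in \cite{Gu}.

\subsection{Laminations}
Measured laminations on $S$ are parametrized by the vectors $\mu\in\mathbb{R}^2$, up to sign, and the curve $(p,q)$ with weight $t>0$ is the vector $(tp,tq)$. The length $\ell_\mu$ is the continuous homogeneous extension of the length of curves. The next fact underlies the definition of lengthening; see \cite{Ke, Th} and \cite[\S 1.3]{Gu}.

\begin{fact} \label{fact:laminations}
The functions $\ell_\mu$ are well defined and smooth on $\mathcal{T}$. At each $g\in\mathcal{T}$, the differential $\dl_\mu$ depends continuously on $\mu$.
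\end{fact}

\section{Derivatives of positive products} \label{sec:derivatives}

Fix $g\in\mathcal{T}$ and a simple closed curve, and choose a marking in which that curve is $\alpha$. We write tangent vectors at $g$ as $v=(a',x',y')$, and use a prime for any derivative along $v$. Inequalities between matrices are meant entry by entry.

\begin{lemma} \label{lem:key}
Suppose that $a'=0$, $x'\geq cx$ and $y'\geq cy$ for some $c\geq 0$. Then $\dl_\gamma(v)\geq 2c\cdot i(\alpha,\gamma)$ for every simple closed curve $\gamma$.
\end{lemma}

\begin{proof}
Differentiating $s^2=xy-1$ gives $2ss'=x'y+xy'\geq 2cxy\geq 2cs^2$. Hence $B'\geq cB$. The matrix $W_\gamma$ is a product of $q=i(\alpha,\gamma)$ factors $B$ and of factors $A^{\pm1}$, which have zero derivative. All factors are nonnegative, so the Leibniz rule gives $W_\gamma'\geq cq\,W_\gamma$. Taking traces and using \eqref{eq:length},
$$\ell_\gamma'\,\sinh(\ell_\gamma/2)\geq 2cq\cosh(\ell_\gamma/2)\geq 2cq\sinh(\ell_\gamma/2). \qedhere$$
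\end{proof}

\subsection{The polygon and its sides}
Let $C\subset T_g\mathcal{T}$ be the set of lengthening vectors.

\begin{theorem} \label{thm:main}
The set $C$ is a nonempty open convex cone over a bounded region $\Pi$, and
\begin{equation} \label{eq:side}
\overline{C}\cap\ker\dl_\alpha=\{a'=0,\ x'\geq0,\ y'\geq0\}.
\end{equation}
A vector with $a'=0$ and $x',y'>0$ strictly lengthens every simple closed curve other than $\alpha$.
\end{theorem}

\begin{proof}
The last assertion is Lemma \ref{lem:key} with $c=\min(x'/x,\,y'/y)$.

Clearly $C$ is a convex cone. It is open by Fact \ref{fact:laminations}, since the directions of $\mu$ form a compact set. It lies in the octant where the coordinate forms $\dl_\alpha,\dl_\beta,\dl_{\alpha\beta}$ are positive, so its projectivization $\Pi$ lies in a triangle.

The vector $u_\alpha=(0,x,y)$ satisfies $\dl_\gamma(u_\alpha)\geq 2\,i(\alpha,\gamma)$, by the lemma. Exchanging the roles of $\alpha$ and $\beta$ gives a vector $u_\beta$ with $\dl_\gamma(u_\beta)\geq 2\,i(\beta,\gamma)$. Their sum $u$ satisfies
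$$\dl_{(p,q)}(u)\geq 2(|p|+|q|)$$
for all primitive $(p,q)$, hence for all $(p,q)\in\mathbb{R}^2$ by homogeneity and continuity. Thus $u\in C$.

Let $v$ belong to the right-hand side of \eqref{eq:side}. Then $\dl_\alpha(v)=0$. The lemma with $c=0$ gives $\dl_\gamma(v)\geq0$ for all curves, hence for all laminations. So $v+tu\in C$ for every $t>0$, and $v\in\overline{C}$.

Conversely, let $v\in\overline{C}\cap\ker\dl_\alpha$. By \eqref{eq:twists} we have $a'=0$ and $a^nx'+a^{-n}y'\geq0$ for all $n\in\mathbb{Z}$. Letting $n\to\pm\infty$ yields $x'\geq 0$ and $y'\geq0$.
\end{proof}

The quadrant \eqref{eq:side} has dimension $2$. The supporting line $\dl_\alpha=0$ therefore meets $\overline{\Pi}$ in a nondegenerate segment, which is a side. By the last assertion of Theorem \ref{thm:main}, no other $\dl_\gamma$ vanishes on this side. As $\alpha$ was an arbitrary simple closed curve, the curves give infinitely many distinct sides. This proves Theorem \ref{thm:intro}. \qed

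\section{Background: coordinates and laminations} \label{sec:background}

We now prove Facts \ref{fact:coordinates} and \ref{fact:laminations}. Nothing here uses Section \ref{sec:derivatives}.

\subsection{Shortest cycles} \label{sec:cycles}
This argument follows \cite{MR}. Suppose $g$ has a cone point $o$, and let $\overline{S}=S\cup\{o\}$ be the closed torus. Represent a nonzero class of $H_1(\overline{S};\mathbb{Z})=\mathbb{Z}^2$ by a finite union of oriented, homologically nontrivial loops of least total length. Such a union exists by Ascoli's theorem, because the lengths of these loops have a positive lower bound.

The union avoids $o$. Indeed the cone angle is less than $2\pi$, so a path through $o$ makes an angle less than $\pi$ on one side and can be shortened. The loops are thus closed geodesics of $S$. They have no transverse crossing, since reconnecting the strands according to their orientations would preserve the class and the length while creating corners. So they run along disjoint simple closed geodesics, necessarily all of the same slope.

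It follows that every simple closed curve $\gamma=(p,q)$ is isotopic in $S$ to a geodesic, and that the least length in the class $(np,nq)$ is $n\ell_\gamma$ for $n\geq 1$. Least length is subadditive, so it extends to a seminorm $\mu\mapsto\ell_\mu(g)$ on $\mathbb{R}^2$, which is in particular continuous.

When $g$ has a cusp or a boundary, a shortest union in $S$ exists because only finitely many closed geodesics have length below a given bound. The rest of the argument is unchanged.

\subsection{Proof of Fact \ref{fact:coordinates}}
Let $\ell,h>0$. In $\mathbb{H}^2$, draw a segment $\sigma$ of length $h$ and the lines $L_1,L_2$ perpendicular to it at its ends. On one side of $\sigma$, let $N_i$ be the perpendicular to $L_i$ at distance $\ell/2$ from $\sigma$. If $N_1$ and $N_2$ meet, possibly at infinity, then $\sigma$ and these four lines bound a convex pentagon. Otherwise we add the common perpendicular of $N_1,N_2$ and obtain a right-angled hexagon. Call this polygon $H(\ell,h)$.

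Double $H(\ell,h)$ along $\sigma$, $N_1$ and $N_2$. The result $P(\ell,h)$ is a pair of pants with two boundary geodesics of length $\ell$, whose third hole is a cone point of angle less than $2\pi$, a cusp, or a geodesic boundary. Glue the first two boundaries together with a twist $\tau\in\mathbb{R}$. Mark the resulting torus so that $\alpha$ is the glued curve, and $\beta$ runs along $\alpha$ for a signed distance $\tau/2$, then along $\sigma$, then along $\alpha$ for another $\tau/2$. This defines $g_{\ell,h,\tau}\in\mathcal{T}$. Its holonomy takes $\alpha$ to $A$ with $a=e^{\ell/2}$, and takes $\beta$ to
$$\begin{pmatrix} e^{\tau/4}&0\\0&e^{-\tau/4}\end{pmatrix}
\begin{pmatrix} \cosh\frac h2&\sinh\frac h2\\ \sinh\frac h2&\cosh\frac h2\end{pmatrix}
\begin{pmatrix} e^{\tau/4}&0\\0&e^{-\tau/4}\end{pmatrix}.$$
This product is $B$, with $x=e^{\tau/2}\cosh\frac h2$ and $y=e^{-\tau/2}\cosh\frac h2$. The map $(\ell,h,\tau)\mapsto(a,x,y)$ is a bijection onto $U$, and the holonomy determines $(a,x,y)$ by \eqref{eq:twists}.

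It remains to see that every $g\in\mathcal{T}$ is some $g_{\ell,h,\tau}$, that is, that cutting along the geodesic $\alpha$ produces some $P(\ell,h)$. Without a cone point this is classical: a pair of pants is the double of a right-angled hexagon whose alternate sides are half the boundary lengths, a cusp counting as length $0$ \cite{Bu}.

With a cone point, cutting $\overline{S}$ gives an annulus containing $o$, with boundary geodesics $\partial_1,\partial_2$ of some length $\ell$. Take a shortest path $\sigma$ from $\partial_1$ to $\partial_2$, of length $h$, and shortest paths $\sigma_i$ from $o$ to $\partial_i$. As in \S\ref{sec:cycles}, $\sigma$ avoids $o$. The three paths are simple geodesic arcs perpendicular to the boundary, and none contains another. Any two of them minimize the distance from a common set ($\partial_1$, $\partial_2$ or $o$). They are therefore disjoint away from $o$, since a meeting point would produce a shortest path with a corner. So they cut the annulus into two pentagons, each with four right angles.

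Develop both pentagons into $\mathbb{H}^2$, side by side along $\sigma$, so that $\partial_i$ develops into $L_i$. For $i=1,2$, both images of $o$ lie on the curve at constant distance $\mathrm{length}(\sigma_i)$ from $L_i$, on the side of $\sigma$. These two equidistant curves are arcs of distinct circles, so they share at most two points, and both are invariant under the reflection in $\sigma$. The images of $o$ lie on opposite sides of the line through $\sigma$, because their projections to $L_1$ do. Hence the reflection exchanges them, and the feet of the $\sigma_i$ are at distance $\ell/2$ from $\sigma$. The boundary of each pentagon thus develops onto the boundary of $H(\ell,h)$. An immersed disk bounded by a Jordan curve is embedded, so both pentagons are copies of $H(\ell,h)$. \qed

\subsection{Proof of Fact \ref{fact:laminations}}
By \S\ref{sec:cycles}, $\ell_\mu(g)$ is well defined and is continuous in $\mu$ for each $g$. To control its derivatives we use normal families, as in \cite{Ke}.

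Fix $g_0\in U$. The fixed points of $B$ have product $-1$, so the axes of $A$ and $B$ cross. For $\varepsilon=\pm1$, there is therefore a closed round disk $D_\varepsilon$ in the Riemann sphere that contains the attracting fixed points of $A^\varepsilon$ and $B$ in its interior and contains neither repelling one. Both $A^\varepsilon$ and $B$ map $D_\varepsilon$ into its interior. This remains true for $(a,x,y)$ in a small ball $\Omega\subset\mathbb{C}^3$ centered at $g_0$.

By \eqref{eq:word}, throughout $\Omega$ every $W_\gamma$ maps one of the two disks into its interior, so it has exactly one eigenvalue of modulus greater than $1$. Twice the logarithm of that eigenvalue extends $\ell_\gamma$ to a holomorphic function on $\Omega$ with positive real part.

Now let $\mu_n\in\mathbb{Q}^2\smallsetminus\{0\}$ converge to $\mu$. The functions $\ell_{\mu_n}$ are holomorphic on $\Omega$, have positive real part, and converge to $\ell_\mu$ at the real points. By the theorems of Montel and Vitali they converge locally uniformly on $\Omega$, together with their derivatives. Hence $\ell_\mu$ is analytic near $g_0$, and $\dl_{\mu_n}\to\dl_\mu$ at $g_0$. Since this holds for every such sequence, $\mu\mapsto\dl_\mu$ is continuous. \qed

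\end{document}
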